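# The smoothed complexity of k-FLIP for Max-Cut is $2^{\Theta(\sqrt n)}$ for every fixed $k\ge2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michel and Scott showed that the 3-FLIP algorithm for Max-Cut can take $2^{\Omega(\sqrt n)}$ steps with random edge weights and a random initial cut, if its moves are chosen badly. We prove the same bound for 2-FLIP, on a tree, and a matching upper bound for every fixed $k$ on all graphs. We also construct smoothed instances with an initial cut from which *every* pivot rule takes $2^{\Omega(\sqrt n)}$ steps for $k\ge3$, and $2^{\Omega(n^{1/3})}$ steps for $k=2$. On complete graphs, in contrast, $k$-FLIP runs in smoothed quasi-polynomial time for every fixed $k$.

## 1. Introduction

Let $G=(V,E)$ be a graph with $n$ vertices and edge weights $X_e$. A *cut* is a map $\sigma:V\to\{\pm1\}$. Its value $\operatorname{val}(\sigma)$ is the total weight of the edges $uv$ with $\sigma_u\ne\sigma_v$. A *$k$-move* flips the signs of at most $k$ vertices. Its *gain* is the change in value, and it is *improving* if the gain is positive. An *execution* of $k$-FLIP makes improving $k$-moves until none is available. A pivot rule chooses among them. Let $L_k$ be the maximum length of a sequence of improving $k$-moves, over all initial cuts.

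In the *$\phi$-smoothed model*, the $X_e$ are independent, lie in $[-1,1]$, and have densities at most $\phi$. The *smoothed complexity* of $k$-FLIP is the supremum of $\mathbb E L_k$ over $n$-vertex graphs and such distributions.

### Previous results

For $k=1$, Etscheid and Röglin [7] proved a quasi-polynomial upper bound, which Chen, Guo, Vlatakis-Gkaragkounis, Yannakakis and Zhang [5] improved to $\phi n^{O(\sqrt{\log n})}$. On complete graphs the bound is polynomial [1, 2].

For $k=2$, Chen, Guo, Vlatakis-Gkaragkounis and Yannakakis [4] proved the bound $\phi n^{O(\log^{10}n)}$ on complete graphs, under a mild restriction on the pivot rule. They raised the question of larger $k$. The case $k=2$ on general graphs, which also arises in network coordination games [3], is posed as an open problem in [12].

To my knowledge, the only known superpolynomial lower bound is that of Michel and Scott [12]. They construct graphs on which, with independent uniform weights in $[a,b]$ and a uniformly random initial cut, with high probability *some* execution of *3-FLIP* takes $2^{\Omega(\sqrt n)}$ steps. They show that their method cannot work for 2-FLIP. They also note that the greedy rule avoids their long executions, and ask whether a suitable pivot rule makes $k$-FLIP efficient.

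### New results

"With high probability" (w.h.p.) means with probability tending to 1 as $n\to\infty$, with the other parameters fixed.

**Theorem 1 (two flips suffice).** There are an absolute constant $c>0$ and trees $T_n$ with at most $n$ vertices such that the following holds for all $a<b$. Give $T_n$ independent uniform weights in $[a,b]$ and a uniformly random initial cut. Then w.h.p. there is a sequence of at least $2^{c\sqrt n}$ improving 2-moves from this cut.

Every 2-move is a 3-move, so this contains the theorem of [12]. By [7], the number 2 cannot be lowered.

**Theorem 2 (every pivot rule).** Fix $k\ge2$ and $0<\eta<1$. There are graphs with at most $n$ vertices and base edge weights in $\{0,1\}$ with the following property. Add independent uniform noise from $[-\eta,\eta]$ to every edge weight. Then w.h.p. there is an initial cut from which every execution of $k$-FLIP takes

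- $2^{\Omega(\sqrt n)}$ steps if $k\ge3$;
- $2^{\Omega(n^{1/3})}$ steps if $k=2$.

For $k\ge3$ all base weights are 1. After scaling, that case covers independent uniform weights in any given $[a,b]$ with $0<a<b$. The initial cut in Theorem 2 depends on the weights, as the definition of $L_k$ allows. It is not claimed to be random.

**Theorem 3 (matching upper bound).** In the $\phi$-smoothed model, for every graph and every $k$,
$$\mathbb E L_k=O\big(\phi\, n^{k+2}\,2^{\sqrt{6n}}\big).$$

Theorems 1 and 3 together show that **for all fixed $k\ge2$ and $\phi\ge1/2$, the smoothed complexity of $k$-FLIP is $2^{\Theta(\sqrt n)}$.**

**Theorem 4 (complete graphs).** In the $\phi$-smoothed model on the complete graph, $\mathbb E L_k\le\phi\, n^{O(k\log n)}$ for every $k$.

This improves the bound of [4], removes its restriction on the pivot rule, and extends it to all $k$.

From [12] we take the idea of tuning the gain of a vertex by a random subset sum over its neighbours. Other borrowed ideas are credited where they are used. The proofs are self-contained apart from the Chernoff and Hoeffding inequalities.

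## 2. Preliminaries

Fix a reference cut $\tau$. Describe a cut $\sigma$ by setting $x_v=1$ if $\sigma_v\ne\tau_v$, and $x_v=0$ otherwise. The edge $uv$ changes status exactly when $x_u+x_v-2x_ux_v=1$. Hence
$$\operatorname{val}(x)=\operatorname{val}(\tau)+\sum_v w_vx_v+\sum_{uv\in E}J_{uv}x_ux_v, \tag{1}$$
where
$$w_v=\sum_{u\sim v}\tau_u\tau_vX_{uv},\qquad J_{uv}=-2\tau_u\tau_vX_{uv}.$$

In Sections 2–4, $t$ is a large integer, and
$$\delta=2^{-2t},\qquad \varepsilon=2^{-3t}.$$

For $0<\rho\le1/2$, call a random variable $Y$ *$\rho$-spread* if $\mathbb P(Y\in A)\ge\rho|A|$ for all Borel sets $A\subseteq[-\rho,\rho]$. We need a version of Lueker's subset-sum theorem [11] that also controls partial sums. The proof follows his method.

**Lemma 5.** For all $\rho$ and $K$ there is an integer $C=C(\rho,K)$ with the following property. If $Y_1,\dots,Y_{Ct}$ are independent and $\rho$-spread, then with probability at least $1-2^{-t}$ both statements below hold.

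(a) For every $y$ with $|y|\le\rho/2$ there is a set $S$ with $|y-\sum_{j\in S}Y_j|\le\varepsilon$ and $|\sum_{j\in S\cap I}Y_j|\le\rho$ for every interval $I$ of indices.

(b) For every $y$ with $|y|\le Kt$ there is a set $S$ with $|y-\sum_{j\in S}Y_j|\le\varepsilon$.

*Proof.* Divide the variables by $\rho$, so that $\mathbb P(Y_j\in A)\ge c|A|$ for $A\subseteq[-1,1]$, where $c=\rho^2$. Take $C$ even and put $m=Ct/2$ and $D=[-\frac12,\frac12]$. Define
$$A_0=[-\varepsilon,\varepsilon],\qquad A_j=A_{j-1}\cup\big((A_{j-1}+Y_j)\cap D\big),\qquad \alpha_j=|A_j|.$$

Condition on $Y_1,\dots,Y_{j-1}$. Each $y\in D\setminus A_{j-1}$ belongs to $A_j$ with probability at least $c\alpha_{j-1}$. So the expectation of $\alpha_j-\alpha_{j-1}$ is at least $c\alpha_{j-1}(1-\alpha_{j-1})$. Put $\psi_j=1/\alpha_j-1$. Since $\alpha_j\le2\alpha_{j-1}$,
$$\psi_{j-1}-\psi_j\ge\frac{\alpha_j-\alpha_{j-1}}{2\alpha_{j-1}^2},$$
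and the right side has conditional expectation at least $c\psi_{j-1}/2$.

Therefore $\mathbb E\psi_m\le e^{-cm/2}/(2\varepsilon)$. For large $C$, Markov's inequality gives $1-\alpha_m\le\psi_m<\varepsilon$ with probability at least $1-2^{-t-1}$. Every point of $D$ is then within $\varepsilon$ of $A_m$. Every point of $A_m$ is reached from $A_0$ by adding a subsequence of the $Y_j$ without leaving $D$. Scaling back gives (a), with error at most $2\rho\varepsilon\le\varepsilon$, using only the first $m$ variables.

For large $C$, Chernoff's inequality shows that, with probability at least $1-2^{-t-1}$, each of $[\frac12,1]$ and $[-1,-\frac12]$ contains at least $cm/4$ of the last $m$ variables. Adding those of the appropriate sign one at a time brings us within $1/2$ of any target of absolute value at most $cm/8$. The first $m$ variables approximate the remainder. This proves (b) once $cm/8\ge Kt/\rho$. ∎

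The conclusions hold for all targets simultaneously, so targets may depend on the $Y_j$.

## 3. Two flips suffice: proof of Theorem 1

The idea is to imitate the function $x_zU+(1-x_z)U'$, where $U$ and $U'$ are numbers stored in registers. While $x_z=0$, we raise $U$ slightly above $U'$ and then flip $z$. Next we raise $U'$ slightly above $U$ and flip $z$ back, and so on. The main task is to make all register operations strictly improving. (For exponential ascents organised around one central variable, without noise, see [6].)

Scale so that $b-a=1$, and let $B=\max(|a|,|b|)\ge1/2$.

### The tree

The root $z$ has four groups of children, called *registers* and indexed by $\mathbb Z_4$. Each register consists of $m=m_1+m_2$ pairs $(p_j,q_j)$. The root and the register vertices form the *core*. Every core vertex has $m_3$ further pairs of children, called *switches*. Every switch has two children, which are leaves.

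The numbers $m_1,m_2,m_3$ will be absolute constant multiples of $t$, chosen in that order. So the tree has $O(t^2)$ vertices and does not depend on $a,b$.

Let $\tau$ be the random initial cut and put $Z_{uv}=\tau_u\tau_vX_{uv}$. On a tree the signs $\tau_u\tau_v$ are independent and uniform. Thus the $Z_e$ are independent and symmetric. For distinct edges $e,f$, the two signs are opposite with probability $1/2$, and in that case $Z_e+Z_f$ has density $1-|y|$ on $[-1,1]$. Consequently
$$\pm2(Z_e+Z_f)\text{ has density at least }1/8\text{ on }[-1,1]. \tag{2}$$

For a vertex $v$ in register $i$, let $c_v=i\bmod2$, and set
$$h_v=w_v+c_vJ_{zv},\qquad \kappa_v=(1-2c_v)J_{zv}.$$
Call register $i$ *live* if $x_z\ne i\bmod 2$. Its *content* is $U_i=\sum_{v\text{ in register }i}\kappa_vx_v$. When only core vertices move, (1) becomes
$$\operatorname{val}(x)=\text{const}+w_zx_z+\sum_{v\ne z}h_vx_v+\sum_{i\text{ live}}U_i. \tag{3}$$

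### Step 1: selecting pairs

Fix a register and put $Y_j=\kappa_{p_j}+\kappa_{q_j}$. Discard the pairs with $|Y_j|>1$. By (2), the variables $Y_j\mathbf 1[|Y_j|\le1]$ are independent and $\frac18$-spread.

Apply Lemma 5(b) to the first $m_1$ of these variables, for targets in $[0,1]$. Apply it also to the last $m_2$, for targets of absolute value at most $m_1+1$. Keep all undiscarded pairs among the first $m_1$. Among the last $m_2$, keep a subset that brings the total sum within $\varepsilon$ of $-2\delta$. The other pairs will never move.

Renumber the kept pairs $1,\dots,\ell$, cyclically. W.h.p., in each register:

- every number in $[0,1]$ is within $\delta$ of a subset sum of $Y_1,\dots,Y_\ell$;
- $\sum_jY_j=-\gamma$ for some $\gamma\in[\delta,3\delta]$.

Put $g=\gamma/(2\ell)$ and define the targets
$$h^*_{p_j}=-\kappa_{p_j}-\sum_{i<j}(Y_i+2g),\qquad h^*_{q_j}=g-h^*_{p_j}.$$
Since $\sum_j(Y_j+2g)=0$, the following identities hold for all $j$, including $j=\ell$:
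$$h^*_{p_j}+h^*_{q_j}=g,\qquad (h^*_{q_j}+\kappa_{q_j})+(h^*_{p_{j+1}}+\kappa_{p_{j+1}})=-g. \tag{4}$$

Set $w_v^*=h_v^*-c_vJ_{zv}$ for the kept register vertices, and $w_z^*=0$. All these targets have absolute value at most $m+4B+1\le2m$ for large $t$.

### Step 2: tuning

Call a switch *ready* if both of its leaf edges have $Z_e>B/2$. We have $\mathbb P(|X_e|>B/2)\ge1/4$, so a switch is ready with probability at least $8^{-2}$. Before the core moves, flipping a ready switch $s$ with parent $v$ is improving. If we update the reference cut accordingly, this changes $w_v$ by $-2Z_{vs}$ and changes no other core coefficient in (1).

For each pair $s,s'$ of switches of $v$, consider
$$-2(Z_{vs}+Z_{vs'})\,\mathbf 1[s,s'\text{ are both ready}].$$
These variables are independent, and they are $8^{-5}$-spread by (2).

Initially $w_v$ is a sum of $O(t)$ independent symmetric variables bounded by $B$. By Hoeffding's inequality, w.h.p. $|w_v|\le t$ for all $O(t)$ core vertices. Choose $m_3$ so that Lemma 5(b) covers targets of absolute value $2m+t$. A union bound shows that w.h.p. improving flips of ready switches lead to a reference cut with
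$$|w_v-w_v^*|\le\varepsilon$$
for $z$ and all kept register vertices. From now on only these vertices move, starting from $x=0$.

### Step 3: the long sequence

By (3) and (4), each of the following 2-moves gains at least $g-2\varepsilon\ge\delta/(2m)-2\varepsilon>0$.

- *Write:* in a register that is not live, change $x_{p_j}$ and $x_{q_j}$ from 0 to 1. This adds $Y_j$ to the content.
- *Erase:* in a live register, change $x_{q_j}$ and $x_{p_{j+1}}$ from 1 to 0.

Call a register *empty* if all its kept vertices have $x_v=0$, and *full* if they all have $x_v=1$. A full register has content at least $-3\delta$. While it is live, $\ell$ erase moves make it empty.

We perform phases $r=0,1,\dots,2^t-1$. Phase $r$ starts with $x_z=r\bmod2$ and has four steps, with register indices taken modulo 4.

1. If $r\ge3$, empty register $r-3$ by erase moves.
2. If $r\ge2$, make register $r-2$ full by writing its remaining pairs.
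3. In register $r$, write a set of pairs whose sum is within $\delta$ of $(r+1)2^{-t}$.
4. Flip $z$.

The register in step 1 is live and was made full in the previous phase. The registers in steps 2 and 3 are not live. The one in step 3 is either untouched or was emptied in the previous phase. So steps 1–3 are possible, and all their moves are improving.

At step 4 we have
$$U_r\ge(r+1)2^{-t}-\delta,\quad U_{r-1}\le r2^{-t}+\delta,\quad U_{r-2}\ge-3\delta,\quad U_{r-3}=0.$$
By (3), flipping $z$ gains at least
$$U_r+U_{r-2}-U_{r-1}-U_{r-3}-|w_z|\ge2^{-t}-5\delta-\varepsilon>0.$$

We have made at least $2^t$ improving moves on a tree with $O(t^2)$ vertices. Taking $t=\Theta(\sqrt n)$ proves Theorem 1. ∎

## 4. Every pivot rule: proof of Theorem 2

Call an edge *hard* if its base weight is 1, and *soft* if its base weight is 0. We build a core graph $H$, use the reference cut $\tau\equiv1$ on it, and identify $x$ with the set $\{v:x_v=1\}$ of *occupied* vertices. With $W=(1-\eta)/2$, every hard edge has $J_{uv}\le-4W$.

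If the occupied set spans no hard edge, the random coefficients $J_{uv}$ of hard edges disappear from (1). We will confine all executions to such sets.

### 4.1 Tools

**Lemma 6 (locks).** Let $H$ have $t^{O(1)}$ vertices and maximum degree $O(t)$. One can add $O(t|V(H)|)$ vertices and some hard edges so that w.h.p. the following holds. For every $w^*\in[-3,3]^{V(H)}$, the new vertices can be placed so that:

(a) with this placement as part of the reference cut, $|w_v-w_v^*|\le\varepsilon$ for all $v\in V(H)$;

(b) a $k$-move that includes a new vertex is not improving if its restriction to $H$ gains at most 1.

*Proof.* A *lock* is a complete bipartite graph of hard edges with $k+\lceil4/(1-\eta)\rceil$ vertices in each class. For each $v\in V(H)$ take $Ct$ pairs of locks, and join one vertex of each lock to $v$ by a hard edge. Each lock will be placed so that all its internal edges are cut. There are two ways to do this.

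First put the two attachment vertices $s,s'$ of each pair on the sides $+1$ and $-1$. The pair contributes $X_{vs}-X_{vs'}$ to $w_v$. By Hoeffding's inequality, w.h.p. $|w_v|\le2\deg_H(v)+t$ for all $v$. Reversing both locks of a pair changes $w_v$ by $-2(X_{vs}-X_{vs'})$, which is $(\eta/8)$-spread. For large constant $C$, Lemma 5(b) and a union bound give (a).

For (b), perform the part of the move in $H$ first. Each flipped lock vertex then loses at least 4 on edges to unflipped vertices of its lock. It gains at most 2 on its attachment edge, if it has one. So the total gain is negative. ∎

Both constructions simulate a redundant binary counter. For digits $d\in[0,2]^t$, put
$$E_0=0,\qquad E_i=2E_{i-1}+d_i,\qquad N(d)=\sum_{i=1}^tE_i=\sum_{i=1}^tc_id_i,$$
where $c_i=2^{t-i+1}-1$. Then $N(0,\dots,0)=0$ and $2^t\le N(2,\dots,2)\le2^{t+2}$. Storing the residues of the $E_i$ prevents shortcuts.

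**Lemma 7.** Let $M\ge2^{K+2}-1$. If $E_i(d)\equiv E_i(d')\pmod M$ for all but at most $K$ indices $i$, then $|N(d)-N(d')|\le KM$.

*Proof.* Put $D_i=|E_i(d)-E_i(d')|$. Then $D_0=0$ and $D_i\le2D_{i-1}+2$. So $D_j=0$ implies $D_i\le2^{K+2}-2<M$ for $j\le i\le j+K+1$. Consecutive indices at which the residues agree are at most $K+1$ apart. By induction, $D_i=0$ at all such indices and $D_i<M$ at the others. ∎

### 4.2 The case $k\ge3$

Without noise, weighted independent set under 3-swaps is known to be PLS-complete [10] and to have instances where all executions are exponentially long [8]. We give a direct construction of linear size that works for any fixed $k\ge3$.

Let $M=2^{2k+2}$. A *tile* consists of:

- an interval $I\subseteq\{1,\dots,t\}$ of size 1 or 2;
- a word $(d_i)_{i\in I}$ from the list $(0),\ (1),\ (2),\ (\frac12,1),\ (\frac32,1)$;
- an *entry* $e\in\mathbb Z_M$, which must be 0 if $1\in I$.

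Its *exit* in $\mathbb Z_M$ is $2e+d$ for the word $(d)$, and $4e+2d+d'$ for the word $(d,d')$.

The vertices of $H$ are the tiles. Join two tiles by a hard edge if their intervals intersect. Also join them if one interval immediately precedes the other and the exit of the first differs from the entry of the second. Then $H$ has $O(t)$ vertices and bounded degree.

Call $x$ *legal* if it is independent and its intervals cover $\{1,\dots,t\}$. Legal sets correspond bijectively to digit strings $d$ of length $t$ that are concatenations of the five words. The tile covering $i$ determines $E_i\bmod M$.

Apply Lemma 6 with the following target for a tile $v$ with interval $I$:
$$w_v^*=W|I|+\delta\sum_{i\in I}c_id_i.$$

**Executions stay legal.** Uniformly over all $x$, we have $\operatorname{val}(x)=\text{const}+f(x)+o(1)$, where
$$f(x)=W\sum_v|I_v|x_v+\sum_{uv\in E(H)}J_{uv}x_ux_v.$$
Legal sets have $f=Wt$, and other independent sets have $f\le Wt-W$. Deleting an endpoint of an edge spanned by $x$ increases $f$ by at least $2W$. Hence every illegal set has $f\le Wt-W$, and is worse than every legal set.

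On legal sets,
$$\operatorname{val}(x)=\text{const}+\delta\big(N(d)+o(1)\big). \tag{5}$$
In particular, no move in $H$ from a legal set gains more than 1. By Lemma 6(b), an execution from a legal set never moves a lock vertex and stays legal.

**Executions are long.** Start at $d=(0,\dots,0)$. For $j\in\{0,1\}$, consider the replacements
$$(j)(2)\to(j+\tfrac12,1),\qquad (j+\tfrac12,1)\to(j+1)(0).$$
They preserve the outer entry and exit, so they are 3-moves between legal sets. Each increases $N$ by $1/2$. Replacing a final tile $(j)$ by $(j+1)$ is a 2-move that increases $N$ by 1. By (5), all these moves are improving.

One of them is available unless $d=(2,\dots,2)$: split a tile of size 2 if there is one, and otherwise use the last digit less than 2. So every execution ends at $(2,\dots,2)$.

A $k$-move removes at most $k$ tiles and therefore changes at most $2k$ residues. By Lemma 7 it changes $N$ by at most $2kM$. Every execution thus has at least $2^t/(2kM)$ steps. With the locks, the graph has $O(t^2)$ vertices and only hard edges. ∎

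### 4.3 The case $k=2$

Here each residue $E_i\bmod7$ is stored separately. Consecutive residues interact through a long odd cycle. Soft edges to that cycle supply the interaction with exponential precision.

Let $\rho=\min(\eta,W)/1000$, and put
$$\ell=C(\rho,1)\,t,\qquad s=6\ell+5,\qquad q=21s=2m+1.$$

**Rotors.** A *rotor* is the cycle on $\mathbb Z_q$ in which $v$ is adjacent to $v\pm m$. Its maximum independent sets are the $q$ sets
$$I_y=\{y-m+1,\dots,y\},\qquad y\in\mathbb Z_q.$$
We call $y$ the *rotor state*. Passing from $y$ to $y+1$ is a 2-move.

Position $v$ is occupied exactly when $y$ lies in the cyclic interval $[v,v+m-1]$. So, for $0\le\beta-\alpha\le m$,
$$y\in[\alpha,\beta]\iff\text{positions }\beta+1\text{ and }\alpha-m\text{ are both unoccupied}. \tag{6}$$
When $\alpha=\beta$ these two positions are adjacent, and therefore
$$\mathbf 1[y=\alpha]=1-x_{\alpha+1}-x_{\alpha-m}. \tag{7}$$

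**The skeleton.** Write each *phase* $p\in\mathbb Z_{21}$ as $p=3e+d$ with $e\in\mathbb Z_7$ and $d\in\{0,1,2\}$. Put $\pi(p)=(e,2e+d)\in\mathbb Z_7^2$. The map $\pi$ is injective, and $\pi(p-1)$ and $\pi(p)$ differ in exactly one coordinate.

All edges of the skeleton $H_0$ are hard. It contains cliques $C_0,\dots,C_t$, each on a copy of $\mathbb Z_7$. It also contains a one-vertex clique joined to all nonzero vertices of $C_0$.

For each $i=1,\dots,t$, it further contains a rotor $R_i$ and a clique $F_i$ with 42 vertices, named $\mathrm{side}_p$ and $\mathrm{corner}_p$ for $p\in\mathbb Z_{21}$. Viewing $\pi(p)$ as a pair of vertices in $C_{i-1}\times C_i$, add the following edges.

- Join $\mathrm{side}_p$ to all vertices of $C_{i-1}\cup C_i$ outside $\pi(p)$. Join it also to the two positions of $R_i$ in (6) for $[\alpha,\beta]=[ps,(p+1)s]$.
- Join $\mathrm{corner}_p$ to all vertices of $C_{i-1}\cup C_i$ that lie in neither $\pi(p-1)$ nor $\pi(p)$. Join it also to the two positions of $R_i$ in (6) for $\alpha=\beta=ps$.

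Call a set *legal* if it is independent and has one vertex in each of the named cliques and $m$ vertices in each rotor.

Define *link $i$* to be $C_{i-1}\cup C_i\cup F_i\cup R_i$. A *local state* is a subset of the link satisfying the same conditions there. In a local state, the occupied pair in $C_{i-1}\times C_i$ is $\pi(p)$ for a unique $p$. Given $p$, there are exactly $s+3$ possibilities, which we index by $r$:

| $r$ | vertex of $F_i$ | rotor state |
|---|---|---|
| $0$ | $\mathrm{corner}_p$ | $ps$ |
| $1,\dots,s+1$ | $\mathrm{side}_p$ | $ps+r-1$ |
| $s+2$ | $\mathrm{corner}_{p+1}$ | $(p+1)s$ |

Thus legal sets correspond bijectively to pairs $(d,r)\in\{0,1,2\}^t\times\{0,\dots,s+2\}^t$. The occupied vertex of $C_i$ is $E_i\bmod7$, and link $i$ has phase $3E_{i-1}+d_i\bmod 21$. Define
$$\psi_i=(2s+5)c_id_i+r_i,\qquad \Phi=\sum_i\psi_i=(2s+5)N(d)+\sum_ir_i.$$
Note that $\psi_i$ is a function of the local state of link $i$, and that $\delta\Phi=o(1)$.

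**Claim A.** If $d\ne(2,\dots,2)$, some 2-move to a legal set increases $\Phi$ by at least 1.

*Proof.* If some $r_i<s+2$, increase it by one. Otherwise take the last $i$ with $d_i<2$, and advance the occupied vertex of $C_i$ by one. This increases $d_i$ by one and, if $i<t$, changes $d_{i+1}$ from 2 to 0. Each affected link passes from $(p,s+2)$ to $(p+1,0)$, so the new set is legal. Now $N$ increases by 1, while $\sum_jr_j$ decreases by at most $2s+4$. ∎

It remains to make the cut value imitate $\delta\Phi$ while keeping executions legal.

**Soft edges.** Fix a link and a phase $p$. Let $u_{p,1}=\mathrm{side}_{p-1}$ and $u_{p,3}=\mathrm{side}_p$. Let $u_{p,2}$ be the vertex that lies in $\pi(p)$ but not in $\pi(p-1)$.

Exactly four local states have rotor state $ps$. On them, $(x_{u_{p,1}},x_{u_{p,2}},x_{u_{p,3}})$ takes the affinely independent values
$$(1,0,0),\quad(0,0,0),\quad(0,1,0),\quad(0,1,1).$$
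So there are numbers $\lambda_{p,j}=o(1)$ such that
$$\delta\psi_i-\sum_{j=1}^3\lambda_{p,j}x_{u_{p,j}}\quad\text{is constant on these four states}. \tag{8}$$
Every rotor state that is not a multiple of $s$ belongs to just one local state.

Split the positions $ps-3\ell-1,\dots,ps-2$ into three intervals $B^+_{p,j}$ of length $\ell$, for $j=1,2,3$. Likewise split $ps+2,\dots,ps+3\ell+1$ into three intervals $B^-_{p,j}$. These 126 *blocks* of $R_i$ are disjoint and contain no neighbour of $F_i$.

Since $m-1=10s+3\ell+1$, the blocks are occupied as follows in rotor state $p's$:

- if $p'=p$, then $B^+_{p,j}$ is fully occupied and $B^-_{p,j}$ is unoccupied;
- if $p'-p\in\{1,\dots,10\}$, then both are fully occupied;
- otherwise both are unoccupied.

Form $H$ from $H_0$ by replacing each position in each block by two copies, one *plain* and one *wired*. Each edge of $H_0$ gives hard edges between all copies of its ends. Join each wired copy in $B^\pm_{p,j}$ to $u_{p,j}$ by a soft edge. The graph $H$ is deterministic, has $O(t^2)$ vertices, and has maximum degree $O(t)$.

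The coefficients $J$ of soft edges are independent and uniform on $[-2\eta,2\eta]$, so they are $\rho$-spread. By Lemma 5(a), w.h.p. we can select positions in every block $B^\pm_{p,j}$ of every link so that:

- their coefficients sum to within $\varepsilon$ of $\pm\lambda_{p,j}$;
- the selected coefficients in any subinterval sum to at most $\rho$ in absolute value.

*Enable* the wired copies of selected positions and the plain copies of the other block positions. The remaining copies are *disabled*. Vertices that were not duplicated are enabled. We identify $H_0$, and its legal sets, with the enabled vertices.

**Linear coefficients.** Let $S_i(x)$ be the sum of the terms $J_{uv}x_ux_v$ over the soft edges at enabled wired copies in $R_i$. Each $I_y$ meets each block in an interval. So $|S_i|\le126\rho$ on local states.

By the occupation pattern above, in rotor state $ps$ we have
$$S_i=\sum_{j=1}^3\lambda_{p,j}x_{u_{p,j}}+O(\varepsilon).$$
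Together with (8), this shows that there is a function $\Gamma_i$ of the rotor state alone, with $|\Gamma_i|\le127\rho$, such that on all local states
$$\delta\psi_i=S_i+\Gamma_i(y)+O(\varepsilon).$$
By (7), we can write $\Gamma_i(y)=\text{const}+\sum_{v\in R_i}h_vx_v$ with $|h_v|\le254\rho$. Set $h_v=0$ on the cliques.

Apply Lemma 6 with
$$w_v^*=\begin{cases}W+h_v&\text{if $v$ is enabled},\\-W-2&\text{if $v$ is disabled}.\end{cases}$$
All legal sets have the same size, say $\nu$. Hence on legal sets
$$\operatorname{val}(x)=\text{const}+\delta\Phi+O(t^2\varepsilon)=\text{const}+\delta\big(\Phi+o(1)\big). \tag{9}$$

**Claim B.** No 2-move in $H$ from a legal set to an illegal set is improving.

*Proof.* Write $\operatorname{val}=\text{const}+f+f'+o(1)$, where
$$f'=\sum_{v\text{ enabled}}h_vx_v+\sum_iS_i.$$
Here $f$ consists of $Wx_v$ for enabled $v$, of $-(W+2)x_v$ for disabled $v$, of all hard-edge terms, and of the soft-edge terms at disabled copies.

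Deleting an occupied disabled copy increases $f$ by at least $W$, since that copy has at most one soft edge and that edge has $|J|<2$. Once no disabled copy is occupied, deleting an endpoint of a spanned hard edge increases $f$ by at least $3W$. An independent set of $H_0$ has size at most $\nu$, with equality only if it is legal. Thus $f=W\nu$ on legal sets, and $f\le W\nu-W$ on all others.

From a legal set, flipping one rotor vertex changes $f'$ by at most $255\rho$. Flipping one clique vertex changes it by at most $252\rho$, since that vertex lies in at most two links. The interaction term between two flipped vertices is at most $\rho$ in absolute value. So a 2-move changes $f'$ by at most $511\rho<0.6W$. This cannot make up a loss of $W$ in $f$. ∎

Start at the legal set with $d=0$ and $r=0$. By Claim B, (9) and Lemma 6(b), every execution stays legal and leaves the locks fixed. By Claim A and (9), it cannot stop before $d=(2,\dots,2)$.

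A 2-move between legal sets changes the occupied vertex of at most one $C_i$. By Lemma 7 with $K=1$ and $M=7$, it changes $N$ by at most 7. So every execution has at least $2^t/7$ steps. With the locks, the graph has $O(t^3)$ vertices. This completes the proof of Theorem 2. ∎

## 5. The upper bound: proof of Theorem 3

Let $\chi(\sigma)\in\{0,1\}^E$ be the indicator vector of the cut edges, so that $\operatorname{val}(\sigma)=\langle X,\chi(\sigma)\rangle$. Flipping a set $S$ adds to $\chi$, modulo 2, the indicator vector $\partial S$ of the edges leaving $S$.

Fix an integer $r\ge2$. Split an improving sequence greedily into blocks, ending a block as soon as the vectors $\partial S$ of its moves span a space of dimension $r$ over $\mathbb F_2$. The last block may be incomplete. The moves of a block start at distinct vectors $\chi$, all in one affine space over $\mathbb F_2$ of dimension at most $r-1$. So each block has at most $2^{r-1}$ moves.

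In a complete block, consider the $r$ moves $S_1,\dots,S_r$ that raise the dimension. Let $g_1,\dots,g_r\in\{0,\pm1\}^E$ be the changes they cause in $\chi$. The vector $g_j$ is determined by $S_j$ and the value of $\chi$ just before that move. This value lies in
$$\chi_0+\operatorname{span}_{\mathbb F_2}(\partial S_1,\dots,\partial S_{j-1}),$$
where $\chi_0$ is the vector at the start of the block. Hence $(g_1,\dots,g_r)$ belongs to a deterministic family of at most
$$Q=2^n\,n^{kr}\,2^{r(r-1)/2}$$
tuples, each linearly independent modulo 2.

Fix such a tuple. Its matrix has an $r\times r$ minor with odd determinant. Condition on the weights outside the columns of that minor. The gains $\langle X,g_j\rangle$ then have joint density at most $\phi^r$. So they all lie in $(0,\xi]$ with probability at most $(\phi\xi)^r$.

Let $R$ be the maximum number of complete blocks in an improving sequence. Any two cut values differ by at most $n^2$. If $R\ge y>0$, then some complete block gains at most $n^2/y$ in total. Therefore
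$$\mathbb P(R\ge y)\le Q(\phi n^2/y)^r=(y_0/y)^r,\qquad y_0=\phi n^{k+2}2^{n/r+(r-1)/2}.$$
Integrating gives $\mathbb ER\le2y_0$, and so
$$\mathbb EL_k\le2^{r-1}(1+2y_0)=O\big(\phi n^{k+2}2^{n/r+3r/2}\big).$$
Taking $r=\lceil\sqrt{2n/3}\,\rceil$ proves the theorem. ∎

## 6. Complete graphs: proof of Theorem 4

We follow the general plan of [7]: find a window of the sequence with large rank, and cancel the contribution of the vertices that do not move in it. The rank bound comes from the following lemma. Its proof uses simultaneous diagonalisation, as in Jennrich's uniqueness theorem for tensor decompositions [9].

For a finite set $A$ of real vectors, put
$$d_1(A)=\dim\operatorname{span}A,\qquad d_2(A)=\dim\operatorname{span}\{xx^{\mathsf T}:x\in A\}.$$

**Lemma 8.** Let $A=A'\sqcup A''$ consist of pairwise non-parallel nonzero vectors. Put $s=d_1(A')+d_1(A'')-d_1(A)$. Then $d_2(A)-d_1(A)\ge s/2$.

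*Proof.* Choose bases $B'\subseteq A'$ and $B''\subseteq A''$ of the two spans. These spans intersect in dimension $s$. Let
$$\mathcal Q=\operatorname{span}\{xx^{\mathsf T}:x\in B'\}\cap\operatorname{span}\{yy^{\mathsf T}:y\in B''\}.$$
Each of the two displayed families is linearly independent, so $d_2(A)\ge d_1(A)+s-\dim\mathcal Q$. It suffices to prove $\dim\mathcal Q\le s/2$.

Every $M\in\mathcal Q$ has unique expansions
$$M=\sum_{x\in B'}\alpha_x(M)\,xx^{\mathsf T}=\sum_{y\in B''}\alpha_y(M)\,yy^{\mathsf T}.$$
Let $S'\subseteq B'$ and $S''\subseteq B''$ consist of the vectors whose coefficient is not identically zero on $\mathcal Q$. Choose $M_0\in\mathcal Q$ at which all these coefficients are nonzero. Then both $S'$ and $S''$ are bases of the range $D$ of $M_0$. In particular, $\dim D\le s$.

Each $M\in\mathcal Q$ is symmetric with range in $D$, so we may regard it as an operator on $D$. The operator $M_0$ is invertible there. For $x\in S'$, let $x^*\in D$ be the corresponding vector of the dual basis. Then $Mx^*=\alpha_x(M)x$, and so
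$$MM_0^{-1}x=\frac{\alpha_x(M)}{\alpha_x(M_0)}\,x.$$
The same holds for vectors in $S''$.

Thus $D$ is the direct sum of the common eigenspaces of the operators $MM_0^{-1}$, and each of these eigenspaces contains a vector of $S'$ and a vector of $S''$. These two vectors are not parallel, so there are at most $s/2$ common eigenspaces. The map sending $M$ to its list of eigenvalues on them is linear and injective. Hence $\dim\mathcal Q\le s/2$. ∎

### Finding a window of large rank

Represent a cut $\sigma$ by the vector $(1,\sigma)\in\mathbb R^{n+1}$. Distinct cuts give non-parallel vectors. Let $N$ be the least power of two with $N\ge2(n+1)$, and take any $N$ consecutive cuts of an improving sequence.

For each dyadic interval $A$ of these cuts with $|A|\ge2$, let $s(A)$ be the number in Lemma 8 for its two halves. Summing over all such intervals and telescoping gives
$$\sum_As(A)\ge N-(n+1)\ge N/2,\qquad \sum_A|A|=N\log_2N.$$
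By Lemma 8, some window $A$, of size $\ell$ with $2\le\ell\le N$, satisfies
$$e:=d_2(A)-d_1(A)\ge\frac{\ell}{4\log_2N}. \tag{10}$$

Let $U$ be the set of vertices that move within the window. The *pattern* of the window consists of its moves and its initial signs on $U$. There are at most $(2n)^{k\ell}$ patterns of size $\ell$.

Let $V_1\subseteq V_2\subseteq\mathbb R^\ell$ be the spaces of functions on the window given by polynomials in $\sigma$ of degree at most 1 and at most 2. Their dimensions are $d_1=d_1(A)$ and $d_2=d_2(A)$. They depend only on the pattern, because $\sigma_v$ is constant on the window for $v\notin U$.

**Lemma 9.** Fix a pattern of size $\ell$ with $e\ge1$. The probability that some window with this pattern has all its values in an interval of length $\xi$ is at most $\ell^\ell(4\phi\ell\xi)^e$.

*Proof.* Choose a basis of $V_1$ from the functions $1$ and $\sigma_v$ with $v\in U$. Extend it to a basis of $V_2$ by $e$ products $\sigma_u\sigma_v$ with distinct $u,v\in U$. Write these functions as the columns of a $\pm1$ matrix $(P\mid Q)$ with $\ell$ rows.

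Choose $d_1$ rows so that the resulting square submatrix $P_0$ of $P$ has maximum absolute determinant. Then choose $e$ further rows so that
$$\begin{pmatrix}P_0&Q_0\\P_1&Q_1\end{pmatrix}$$
is invertible. For $f\in\mathbb R^\ell$, let $f_0,f_1$ be its restrictions to the two sets of rows, and put
$$Tf=f_1-P_1P_0^{-1}f_0\in\mathbb R^e.$$

The map $T$ vanishes on $V_1$. By Cramer's rule and the choice of $P_0$, the entries of $P_1P_0^{-1}$ have absolute value at most 1. So $\|Tf\|_\infty\le\ell\|f\|_\infty$. Moreover, $TQ$ is the Schur complement of $P_0$ in an invertible integer matrix, so
$$|\det TQ|\ge1/|\det P_0|\ge\ell^{-\ell}.$$

Modulo $V_1$, the function $\operatorname{val}$ on the window equals $-\frac12\sum_{\{u,v\}\subseteq U}X_{uv}\sigma_u\sigma_v$. Hence $T\operatorname{val}$ depends only on the pattern and the weights. Since the graph is complete, each of the $e$ chosen products corresponds to an edge. Conditioning on all other weights shows that $T\operatorname{val}$ has density at most $(2\phi)^e\ell^\ell$.

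If the values lie in an interval of length $\xi$, then $\|T\operatorname{val}\|_\infty\le\ell\xi$, since $T$ vanishes on constants. This cube has volume $(2\ell\xi)^e$, and the lemma follows. ∎

### Completing the proof

Let $0<\theta\le1$ and put
$$\xi=\frac{\theta}{4\phi N}\big(2N(2n)^k\big)^{-4\log_2N}.$$
By Lemma 9, the probability that some window of size at most $N$ satisfying (10) gains at most $\xi$ is at most
$$\sum_{\ell=2}^N(2n)^{k\ell}N^\ell\cdot\theta\big(2N(2n)^k\big)^{-\ell}\le\theta.$$

Outside this event, every $N$ consecutive cuts of every improving sequence gain more than $\xi$. Then $L_k\le N(1+n^2/\xi)\le\Lambda/\theta$, where $\Lambda=\phi n^{O(k\log n)}$ does not depend on $\theta$.

Thus $\mathbb P(L_k>y)\le\Lambda/y$ for all $y\ge\Lambda$. Since $L_k\le2^n$ always, integration gives $\mathbb EL_k\le\Lambda(1+n)$. This proves Theorem 4. ∎

## 7. Remaining questions

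Three questions are not settled here. The first is whether the exponent $1/3$ in Theorem 2 can be raised to $1/2$. The second is whether natural pivot rules are efficient from a random initial cut. The third is whether the bound in Theorem 4 can be made polynomial for fixed $k\ge2$.
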